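\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\large\textbf{Uniqueness and Determination of Semiconjugate Factorizations}}}
\vspace{1ex}
\centerline{{\large\textbf{of Analytic Difference Equations}}}
\vspace{4ex}

\begin{quote}
\noindent{\small\textbf{Abstract.} We show that the form symmetries of a real or complex analytic difference equation form a lattice that embeds in the lattice of divisors of a characteristic polynomial. An equation of order $k+1$ therefore has at most $\binom{k+1}{m}$ reductions of type $(m,k+1-m)$, and this bound is sharp. Any two complete semiconjugate factorizations have the same length and the same orders. If the characteristic polynomial has no zero root, then each of its divisors yields an explicit candidate, and a finite test finds all reductions of all types. For polynomial equations we also determine how two complete factorizations can differ.}
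\end{quote}

\section{Introduction}

A difference equation of higher order can sometimes be replaced by a triangular system of equations of lower orders. Sedaghat \cite{S1} proved that this happens whenever the equation has a \textit{form symmetry}, and called the resulting system a semiconjugate (SC) factorization. His factorization theorem takes the form symmetry as given. The accompanying invertibility criterion tests one given bijection and applies to one reduction type. The existence of complete factorizations and the theory of general reduction types are left open in \cite{S1}. The method has since been extended to time-dependent form symmetries \cite{S2} and to rings and modules \cite{S4,S5}; also see the book \cite{S3}.

A closely related problem is the decomposition of difference polynomials, for which Zhang and Gao \cite{ZG} gave an algorithm. Over $\mathbb{Z}_2$ it is the cascade decomposition of shift registers; see \cite{TZ}. These works are concerned with computing decompositions. For polynomials in one variable, Ritt's two theorems \cite{Ri} describe how different decompositions are related; see \cite{ZM}. The first of them already fails for rational functions \cite{MP}. For nonlinear differential equations see \cite{Ts}. We know of no such general theorem for nonlinear difference equations, and of no general bound on the number of their form symmetries.

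In this article we supply both for all analytic equations on the real or complex numbers. The main result, Theorem \ref{main}, says that a form symmetry is determined by its linear part at a single point, and that form symmetries combine exactly as the corresponding polynomials do under gcd and lcm. No hyperbolicity, nonresonance or invertibility is assumed. We deduce analogs of Ritt's first theorem for analytic equations and of his second for polynomial equations. We also obtain an existence criterion that needs no prior knowledge of the form symmetry.

Several of our tools are borrowed. Invariant distributions and the vector fields $\eta_j$ below come from discrete-time control theory; see \cite{Gr,JS}. Step 2 of the proof of Theorem \ref{sum} is a case of Tanaka's finiteness theorem for pseudo-product structures \cite{Ta}, which we prove by propagating jets as in \cite{BER}. The passage from a lattice to uniqueness of decompositions follows the pattern of \cite{MP,ZM}.

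\section{Difference equations and operators}

Let $\K$ be $\mathbb{R}$ or $\C$ under addition. The multiplicative group $(0,\infty)$ is included by taking logarithms. We consider
\begin{equation}
x_{n+1}=f_n(x_n,x_{n-1},\ldots,x_{n-k}),\qquad n\geq0, \label{dek}
\end{equation}
where each $f_n$ is analytic on $\K^{k+1}$ and is not independent of its last variable. Put $N=k+1$. As in \cite{S1}, a form symmetry of type $(m,r)$, where $m,r\geq1$ and $m+r=N$, is given by a function $h$ of $r$ variables such that the substitution $t_n=x_n+h(x_{n-1},\ldots,x_{n-r})$ turns Eq.(\ref{dek}) into
\begin{align}
t_{n+1}&=g_n(t_n,\ldots,t_{n-m+1}),\label{fac}\\
x_{n+1}&=t_{n+1}-h(x_n,\ldots,x_{n-r+1}).\label{cofac}
\end{align}
Adding a constant to $h$ merely translates $t_n$, so we require $h(0)=0$. We take $h$ to be analytic; Corollary \ref{reg} shows that $C^1$ is enough.

Let $u_j$, $j\in\mathbb{Z}$, be variables, let $\partial_j=\partial/\partial u_j$, and let $\sigma$ be the shift $u_j\mapsto u_{j+1}$.

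\begin{definition}
An \textbf{operator} of order $N$ is a function $P=u_0+p(u_1,\ldots,u_N)$ with $p$ analytic and $\partial_Np\not\equiv0$ (with $p$ constant if $N=0$). We write $P_j=\sigma^jP$ for shifts of operators and $p_j=\partial_jp$ for derivatives. The composition $Q\circ R$ is obtained by substituting $R_j$ for each $u_j$ in $Q$. An operator $R=u_0+h$ with $h(0)=0$ is a \textbf{right factor} of $P$ if $P=Q\circ R$ for some operator $Q$.
\end{definition}

Suppose that $P=Q\circ R$, where $Q=u_0+q$ and $R=u_0+h$ have orders $m,r\geq1$. Then $N=m+r$ and
\begin{equation}
p=h+q(R_1,\ldots,R_m),\qquad p_N=q_m(R_1,\ldots,R_m)\,\sigma^mh_r. \label{comp}
\end{equation}
The functions $R_1,\ldots,R_m,u_{m+1},\ldots,u_N$ are global coordinates on $\K^N$, since the change of variables is triangular. In particular $P$ and $R$ determine $Q$.

Let $\cL(P)$ be the set of right factors of $P$, with $R\leq S$ if $R$ is a right factor of $S$. Its least element is $u_0$ and its greatest is $P-p(0)$. Composition with $R$ identifies $\cL(J)$ with the interval $[R,J\circ R]$.

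Now put $P^{(n)}=u_0-f_n(u_1,\ldots,u_N)$. The functional equation that defines a form symmetry in \cite{S1} says precisely that
\[
P^{(n)}=(u_0-g_n)\circ(u_0+h)\quad\text{for all }n.
\]
Thus form symmetries are the common right factors of the $P^{(n)}$ whose orders lie strictly between $0$ and $N$. Let $\cL$ consist of these together with the least and greatest elements of $\cL(P^{(0)})$.

\begin{definition}
The \textbf{characteristic polynomial} of $P$ at $a\in\K$ is
\[
\chi_P(z)=z^N+\sum_{j=1}^Np_j(a,\ldots,a)\,z^{N-j}.
\]
We fix an arbitrary $a$, not necessarily an equilibrium, and write $\chi=\chi_{P^{(0)}}$.
\end{definition}

By the chain rule $\chi_{Q\circ R}=\chi_Q\chi_R$, where $\chi_Q$ is taken at $R(a,\ldots,a)$. So $\chi_R$ divides $\chi$ for each $R\in\cL$.

\section{The lattice of form symmetries}

In this section we translate right factors into invariant distributions and then prove the main theorem. A \textit{meromorphic} function is a quotient of analytic functions of finitely many variables. Angle brackets denote span over the meromorphic functions.

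\subsection{Zeros and poles}

At any sequence in $\K^{\mathbb{Z}}$, the germs of complex analytic functions of finitely many $u_j$ form a unique factorization domain. A \textit{prime} is a prime element $\pi$ of one of these rings. Its \textit{support} is the nonempty finite set of those $j$ for which $\pi\nmid\partial_j\pi$. If $\phi$ has a zero or a pole along $\pi$, of order $e\neq0$, then
\begin{equation}
\pi\,d\phi/\phi\equiv e\,d\pi\pmod{\pi}. \label{res}
\end{equation}
Hence $\phi$ depends on $u_j$ for every $j$ in the support of $\pi$.

In the next two lemmas $m,r\geq1$, the $\alpha_j$ are meromorphic, and
\begin{equation}
\alpha=\sum_{j=1}^r\alpha_j(u_1,\ldots,u_r)\,du_j,\qquad\omega_i=du_i+\sigma^i\alpha. \label{omega}
\end{equation}

\begin{lemma}\label{width}
Let $\alpha_r\neq0$ and suppose that $\omega_1,\ldots,\omega_m$ have no pole along $\pi$. If some $\phi$ with $d\phi\in\langle\omega_1,\ldots,\omega_m\rangle$ has a zero or a pole along $\pi$, then the support of $\pi$ contains two indices that differ by at least $r$.
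\end{lemma}

\begin{proof}
Write $\pi\,d\phi/\phi=\sum c_i\omega_i$. Comparing the coefficients of $du_1,\ldots,du_m$ in turn shows that no $c_i$ has a pole along $\pi$. Let $i_0\leq i_1$ be the least and the greatest $i$ with $c_i\not\equiv0 \pmod\pi$. By (\ref{res}), $i_0$ is in the support. The function $\sigma^{i_1}\alpha_r$ does not depend on $u_{i_0}$, so it does not vanish along $\pi$. Modulo $\pi$, the coefficient of $du_{i_1+r}$ is $c_{i_1}\sigma^{i_1}\alpha_r\not\equiv0$. Thus $i_1+r$ is also in the support.
\end{proof}

\begin{lemma}\label{gauss}
Let $P$ have order $m+r$. If $d\alpha=0$ and $dp-\alpha\in\langle\omega_1,\ldots,\omega_m\rangle$, then $\alpha=dh$ for a right factor $u_0+h$ of $P$ of order $r$. In particular, $\alpha$ has no poles.
\end{lemma}

\begin{proof}
Write $dp-\alpha=\sum b_i\omega_i$. Then $p_N=b_m\sigma^m\alpha_r$, so $\alpha_r\neq0$. Differentiation gives $\sum db_i\wedge\omega_i=0$, whence $db_i\in\langle\omega_1,\ldots,\omega_m\rangle$ for each $i$.

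Suppose that $\alpha$ has a pole along $\pi$. Only finitely many shifts of $\alpha$ have a pole along $\pi$. After shifting $\pi$ we may therefore assume that $\alpha$ has one and that no $\sigma^i\alpha$ with $i\geq1$ does. Then some $b_i$ has a pole along $\pi$. The support of $\pi$ lies in $\{1,\ldots,r\}$, which contradicts Lemma \ref{width}.

So $\alpha=dh$ with $h$ analytic and $h(0)=0$. With $R=u_0+h$ we have $\omega_i=dR_i$. In the coordinates $R_1,\ldots,R_m,u_{m+1},\ldots,u_N$ the function $p-h$ depends only on the first $m$, which is (\ref{comp}).
\end{proof}

\subsection{Invariant distributions}

Let $P$ have order $N\geq1$. Its unfolding is the self map
\[
F_P(u_1,\ldots,u_N)=(-p,u_1,\ldots,u_{N-1})
\]
of $\K^N$, with Jacobian determinant $\pm p_N\not\equiv0$. Let $\theta$ denote pullback by $F_P$ on meromorphic functions, forms and vector fields. It is injective and preserves $d$, brackets and linear independence. Define
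\[
\eta_j=\theta^j\partial_1\quad(j\geq0),
\]
and let $\g$ be the Lie algebra over $\K$ generated by the $\eta_j$.

\begin{lemma}\label{frame}
(a) For $i\geq0$ and $1\leq j\leq N$,
\[
\langle\eta_1,\ldots,\eta_j\rangle=\langle\partial_{N-j+1},\ldots,\partial_N\rangle,\qquad
[\eta_i,\eta_{i+j}]\in\langle\eta_{i+1},\ldots,\eta_{i+j}\rangle.
\]
(b) $\eta_0=-\sum_{i=1}^N(\theta^{i-1}p_i)\,\eta_i$. The operator $P$ is affine if and only if the $\eta_j$ commute, and then they are constant vector fields.

(c) If $P=Q\circ R$ with $m=\ord Q\geq1$, then $H=(R_1,\ldots,R_m)$ carries each $\eta_j$ to the corresponding vector field of $Q$.
\end{lemma}

\begin{proof}
The Jacobian matrix of $F_P$ gives $\partial_j=-p_j\eta_1+\theta\partial_{j+1}$ for $j<N$ and $\partial_N=-p_N\eta_1$. The equality in (a) and the formula in (b) follow by induction. Since $\eta_0=\partial_1$ preserves $\langle\partial_{N-j+1},\ldots,\partial_N\rangle$, the bracket relation holds for $i=0$, and we apply $\theta^i$ to it. If the $\eta_j$ commute, then they annihilate the coefficients in (b), so every $p_i$ is constant. Conversely, an affine $F_P$ preserves constant vector fields. For (c), note that $H\circ F_P=F_Q\circ H$ and that $H$ carries $\partial_1$ to $\partial_1$.
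\end{proof}

\begin{definition}
A \textbf{distribution} $D$ is a subspace, over the meromorphic functions, of the meromorphic vector fields on $\K^N$. It is \textbf{integrable} if $[D,D]\subset D$, and \textbf{invariant} if $\theta D\subset D$ and $[\partial_1,D]\subset D$.
\end{definition}

If $D$ is invariant then $\theta D$ spans $D$. Hence $\theta$ preserves the annihilator $D^\perp$ as well as independence modulo $D$, and $[\eta,D]\subset D$ for all $\eta\in\g$. For $R\in\cL(P)$ of order $r=N-m$, let $D_R$ be the common kernel of $dR_1,\ldots,dR_m$.

\begin{lemma}\label{dict}
(a) If $D$ is invariant of rank $r=N-m$, then $\eta_1,\ldots,\eta_m$ form a basis modulo $D$, and $du_1,\ldots,du_r$ restrict to a basis of the dual of $D$.

(b) The map $R\mapsto D_R$ is an order isomorphism from $\cL(P)$ onto the set of invariant integrable distributions.
\end{lemma}

\begin{proof}
(a) If $\eta_{j+1}\in D+\langle\eta_1,\ldots,\eta_j\rangle$, then this space is stable under $\theta$ and contains $\eta_1$, so it contains every vector field. This proves the first claim. The second follows from Lemma \ref{frame}(a).

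(b) Each $D_R$ is integrable, and it is invariant by the two properties of $H$ just noted. Conversely, let $D$ be invariant and integrable of rank $r$, where we may assume $0<r<N$. For $i\leq m$, $\theta^i$ carries $du_{i+1},\ldots,du_{i+r}$ to $du_1,\ldots,du_r$, so these forms too are a basis of the dual of $D$. Hence for $1\leq i\leq m$ there is a unique form
\[
\omega_i\in D^\perp\cap\big(du_i+\langle du_{i+1},\ldots,du_{i+r}\rangle\big).
\]
These forms span $D^\perp$, and $\theta\omega_{i+1}=\omega_i$ by uniqueness.

We claim that $d\omega_1=0$. The fields $\eta_0,\ldots,\eta_{m-1}$ form a basis modulo $D$. By Lemma \ref{frame}(a), $\omega_1$ takes the values $1,0,\ldots,0$ on them and vanishes on their brackets. It also vanishes on $D$, $[\eta_j,D]$ and $[D,D]$. The formula
\[
d\omega_1(v,w)=v\,\omega_1(w)-w\,\omega_1(v)-\omega_1([v,w])
\]
now proves the claim.

Being closed, $\omega_1$ has coefficients that depend only on $u_2,\ldots,u_{r+1}$. So it has the form (\ref{omega}) with $\alpha$ closed, and then so does every $\omega_i$, since $\theta^{i-1}\omega_i=\omega_1$. Finally $\alpha-dp=\theta\omega_1\in D^\perp$. Lemma \ref{gauss} gives $D=D_R$, and $R$ is unique because $dR_1=\omega_1$.

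Clearly $R\leq S$ implies $D_R\subset D_S$. Conversely, let $D_R\subset D_S$ with $0<r\leq s=\ord S<N$; the other cases are trivial. Then $dS_1$ is a combination of the $dR_i$. Comparing first and last variables shows that $dS_1-dR_1\in\langle dR_2,\ldots,dR_{s-r+1}\rangle$. So $S_1-R_1$ is a function of $R_2,\ldots,R_{s-r+1}$, and $R\leq S$.
\end{proof}

It follows that $\cL(P)$ is a lattice. The meet $R\wedge S$ corresponds to $D_R\cap D_S$, and the join $R\vee S$ to the span of $D_R+D_S$ and all its iterated brackets. The main difficulty is to show that these brackets add nothing.

\subsection{A rigidity lemma}

Besides standard facts on linear algebraic groups, we use Rosenlicht's theorem \cite{Ro}: a regular function without zeros on a connected algebraic group is a constant multiple of a character.

\begin{lemma}\label{rigid}
Suppose that $\g$ is finite dimensional and that, for $1\leq j\leq N$, the bracket $[\eta_0,\eta_j]$ is a combination of $\eta_1,\ldots,\eta_j$ with constant coefficients. Then $P$ is affine.
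\end{lemma}

\begin{proof}
In Steps 1--3 we complexify $\g$ if $\K=\mathbb{R}$. The injective map $\theta$ is an automorphism of $\g$, so $\eta_j\in\g$ is defined for all $j\in\mathbb{Z}$. Let $\h_j$ be the complex span of $\eta_{j+1},\ldots,\eta_{j+N}$. By hypothesis $\h_0$ is a solvable subalgebra and it normalizes $\h_1$.

Let $\Gamma$ be the Zariski closure of the group generated by $\exp\ad\g$. It is connected and is normalized by $\theta$. For $u$ in a dense open subset of $\K^N$, the elements of $\g$ that vanish at $u$ form a subalgebra $\s_u$ complementary to $\h_0$. The local flow of $\eta\in\g$ moves $\s_u$ by $\exp(-t\ad\eta)$, and these flows are locally transitive. So the Zariski closure, in the Grassmannian of $\g$, of the set of all $\s_{u'}$ with $u'$ near $u$ is $\overline{\Gamma\s_u}$. Since $\s_u$ is meromorphic in $u$, this closure does not depend on $u$. Thus all the $\s_u$ lie in one orbit $Y$ of $\Gamma$. Also $\theta Y=Y$, because $\theta\s_{F_P(u)}=\s_u$ for generic $u$.

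\textit{Step 1: every $\s\in Y$ is complementary to $\h_0$.} Let
\[
Z_j=\{\s\in Y:\s+\h_j\neq\g\}=\theta^jZ_0 .
\]
These are proper closed subsets of $Y$. If $\s\in Y\setminus Z_0$, then $\exp(\ad\h_0)\exp(\ad\s)$ contains a neighborhood of the identity in the adjoint group, and $\exp(\ad\s)$ fixes $\s$. Hence
\begin{equation}
\exp(\ad\h_0)\,\s\ \text{ is Zariski dense in }Y. \label{dense}
\end{equation}
Since $Z_1$ is stable under $\exp\ad\h_0$, it follows that $Z_1\subset Z_0$. The descending chain $Z_0\supset Z_1\supset\cdots$ stabilizes, so $Z_1=Z_0$. Then $Z_0$ is stable under $\theta^{\pm1}$ and $\exp(\C\ad\eta_1)$, hence under $\Gamma$. Therefore it is empty.

\textit{Step 2: invariants of the unipotent radical.} Let $U$ be the unipotent radical of $\Gamma$, and $B$ a Borel subgroup containing $\exp\ad\h_0$. By (\ref{dense}) every $B$-orbit in $Y$ is dense, so $B$ is transitive on $Y$. The ring $\C[Y]^U$ of $U$-invariant regular functions is a sum of simple modules for the reductive group $\Gamma/U$. Each of these contains a $B$-eigenfunction, which has no zeros by transitivity. By Rosenlicht's theorem it is a $\Gamma$-eigenfunction. So $[\Gamma,\Gamma]$ acts trivially on $\C[Y]^U$.

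\textit{Step 3: $[\g,\g]$ annihilates every $p_i$.} By Step 1 there are $a_i\in\C[Y]$ with $\eta_0\equiv\sum_{i=1}^Na_i(\s)\eta_i\pmod{\s}$. For $\phi\in\C[Y]$ let $\deg\phi$ be the degree of $\phi(\exp(w)\s)$ as a polynomial in $w\in\operatorname{Lie}U$ with coefficients in the domain $\C[Y]$. This degree is additive on products and is preserved by $\theta$. It is positive unless $\phi$ is $U$-invariant.

Let $y_j(\s)$ be the coefficient of $\eta_1$ when $\eta_j$ is expanded modulo $\s$ in the basis $\eta_1,\ldots,\eta_N$. The $y_j\in\C[Y]$ have bounded degrees because $\g$ is finite dimensional. They satisfy
\[
y_1=1,\qquad y_2=\cdots=y_N=0,\qquad y_j=\sum_{i=1}^N(a_i\circ\theta^{-j})\,y_{j+i}.
\]
Suppose that $\lambda=\max_i(\deg a_i)/i$ is positive, and let $\kappa$ be the largest $i$ that attains it. By downward induction $\deg y_j\leq\lambda(1-j)$ for $j\leq1$, with equality for $j=1$. By boundedness there is a least index $j_0$ at which equality holds. In the sum for $y_{j_0-\kappa}$, the term $i=\kappa$ has degree $\lambda(1-j_0+\kappa)$. The terms $i<\kappa$ have smaller degree by the choice of $j_0$, and the terms $i>\kappa$ by the choice of $\kappa$. So equality holds at $j_0-\kappa$, a contradiction.

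Thus every $a_i$ is $U$-invariant, and so $[\Gamma,\Gamma]$-invariant by Step 2. By Lemma \ref{frame}(b), $a_i(\s_u)=-(\theta^{i-1}p_i)(u)$. Hence $[\g,\g]$ annihilates $\theta^{i-1}p_i$. As $\theta$ maps $[\g,\g]$ onto itself, $[\g,\g]$ also annihilates $p_i$.

\textit{Step 4.} The distribution spanned by $[\g,\g]$ is invariant and integrable. So it equals $D_R$, where $P=Q\circ R$ and $R=u_0+h$. By Lemma \ref{frame}(b,c), $Q$ is affine. Suppose that $h$ is not affine, and let $i$ be the least index with $h_i$ nonconstant. By (\ref{comp}), $p_i-h_i$ is constant, so $D_R$ annihilates $h_i(u_1,\ldots,u_r)$. Then $h_i$ is constant by Lemma \ref{dict}(a), a contradiction. Hence $R$ and $P$ are affine.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{sum}
The sum of two invariant integrable distributions is integrable. Equivalently, for all $R,S\in\cL(P)$,
\begin{equation}
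\ord(R\vee S)+\ord(R\wedge S)=\ord R+\ord S. \label{mod}
\end{equation}
\end{theorem}

\begin{proof}
Take a counterexample with $N$ minimal and, subject to this, with $\ord R+\ord S$ minimal. Put $D=D_R+D_S$, and assume that $\ord R\leq\ord S$.

\textit{Step 1: reductions.} Equality (\ref{mod}) concerns only the interval $[R\wedge S,R\vee S]$, which is isomorphic to some $\cL(J)$. By the minimality of $N$, it holds for every pair in $\cL(P)$ whose meet is not $u_0$ or whose join is not the greatest element. So $D_R\cap D_S=0$, and the iterated brackets of $D$ span all vector fields.

Suppose that $0\neq D_0\subsetneq D_R$ is invariant and integrable. Then $D_0+D_S$ is integrable by minimality, and it meets $D_R$ nontrivially. So $D=D_R+(D_0+D_S)$ is integrable, which is false. Thus no such $D_0$ exists, in $D_R$ or likewise in $D_S$.

The distribution $\{v\in D_R:[v,D]\subset D\}$ is invariant and, by the Jacobi identity, integrable. It is not $D_R$, for otherwise $D$ would be integrable. So it is zero, and the same holds with $S$ in place of $R$.

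\textit{Step 2: $\g$ is finite dimensional.} Use the coordinates $y=(R_1,\ldots,R_{N-\ord R})$ and the remaining $u_j$, denoted $z$, so that $D_R=\langle\partial_z\rangle$. Split $y=(y',y'')$ so that $D$ is given by $dy''=W(y,z)\,dy'$. By the last assertion of Step 1, the linear map $b\mapsto b\cdot\partial_zW$ is injective.

Each $\eta\in\g$ preserves $D_R$, so $\eta=c(y)\cdot\partial_y+b(y,z)\cdot\partial_z$. It also preserves $D$, so the form $dc''-W\,dc'-\eta(W)\,dy'$ vanishes on $D$. Solving for $b$ expresses it linearly in terms of $c$ and the first derivatives of $c$, with meromorphic coefficients that do not depend on $\eta$. In an open set where these coefficients and $\eta$ are analytic, we conclude that if $\eta$ vanishes to order $e+1$ at $(y,z)$, then it vanishes to order $e$ at every point $(y,z')$. The same holds along the leaves of $D_S$.

By Baire's theorem there is a point $u^*$ at which all these coefficients and all the $\eta_j$ are analytic, and at which the iterated brackets of $D$ span the tangent space. We use Krener's theorem \cite{Kr}: if a family of vector fields is bracket generating on a neighborhood $V$ of a point of $\mathbb{R}^\nu$, then the paths in $V$ that start at this point and consist of at most $\nu$ integral curves of the family have endpoints that cover a nonempty open set. Apply this with $\nu\leq2N$ to the fields in $D_R$ and $D_S$. If $\eta\in\g$ vanishes to order $2N+1$ at $u^*$, then it vanishes on an open set, so $\eta=0$. Thus $\g$ embeds in a finite dimensional space of jets.

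\textit{Step 3: the factor is affine.} Write $P=Q\circ S$ and $m=\ord Q\geq1$. For $j\leq m$, Lemma \ref{frame}(a) gives $[\eta_0,\eta_j]=\sum_{i=1}^jc_i\eta_i$. The left side preserves $D_S$, so $\sum v(c_i)\eta_i\in D_S$ for each $v\in D_S$. The same is true for $D_R$. By Lemma \ref{dict}(a), $\eta_1,\ldots,\eta_m$ are independent modulo $D_S$, and also modulo $D_R$ because $\ord R\leq\ord S$. So each $c_i$ is annihilated by $D$, hence by all iterated brackets of $D$, and is constant. By Lemma \ref{frame}(c) and Step 2, $Q$ satisfies the hypotheses of Lemma \ref{rigid}. Therefore $Q$ is affine.

\textit{Step 4.} Now all the functions $\eta_j(S_i)$, $1\leq i\leq m$, are constant, so the Lie derivative of $dS_i$ along $\eta_j$ is zero. The space $D^\perp\subset\langle dS_1,\ldots,dS_m\rangle$ is stable under these Lie derivatives. Hence the entries of its reduced row echelon basis relative to $dS_1,\ldots,dS_m$ are annihilated by every $\eta_j$, and are constant. Thus $D^\perp$ is spanned by closed forms and $D$ is integrable, a contradiction.
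\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The set $\cL$ of Eq.(\ref{dek}) is a lattice. For every choice of $a\in\K$, the map $R\mapsto\chi_R$ from $\cL$ to the monic divisors of $\chi$ in $\K[z]$ is injective and satisfies
\[
\chi_{R\wedge S}=\gcd(\chi_R,\chi_S),\qquad\chi_{R\vee S}=\operatorname{lcm}(\chi_R,\chi_S).
\]
In particular, $\cL$ is finite and distributive.
\end{theorem}

\begin{proof}
By Lemma \ref{dict}, $\cL$ corresponds to the integrable distributions that are invariant for every $P^{(n)}$. These are closed under intersections and, by Theorem \ref{sum}, under sums. So $\cL$ is a sublattice of $\cL(P^{(0)})$, and it is enough to treat one operator $P$.

First suppose that $P=Q\circ S=Q'\circ R$, where $R=u_0+h$ and $S$ have orders $1\leq r\leq s$, with $r+s=N$ and $R\wedge S=u_0$. Define $\rho$ by
\[
dR_1\wedge\cdots\wedge dR_s\wedge dS_1\wedge\cdots\wedge dS_r=\rho\,du_1\wedge\cdots\wedge du_N.
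\]
Then $\rho$ is analytic, is not identically zero, and does not depend on $u_1$. Applying $\theta$ gives
\[
(\sigma^{-1}\rho)\,p_N=\pm\rho\,q'_s(R_1,\ldots,R_s)\,q_r(S_1,\ldots,S_r).
\]
By (\ref{comp}) this reduces to
\begin{equation}
(\sigma^{-1}\rho)\,\sigma^sh_r=\pm\rho\,q_r(S_1,\ldots,S_r). \label{rho}
\end{equation}
Suppose that a prime $\pi$ divides $\rho$. It divides $\sigma^j\rho$ for only finitely many $j$. Shifting (\ref{rho}) by the least such $j$ shows that $\pi$ divides a shift of $h_r$. So its support lies within $r$ consecutive integers. Shifting (\ref{rho}) by one more than the greatest such $j$ shows that $\pi$ divides a shift of $q_r(S_1,\ldots,S_r)$. By Lemma \ref{width} its support then contains indices that differ by at least $s\geq r$, a contradiction.

Thus $\rho$ has no zeros. Up to sign, $\rho(a,\ldots,a)$ is the Sylvester resultant of $\chi_R$ and $\chi_S$, so these polynomials are coprime.

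In general, let $M=R\wedge S$ and write $R=R'\circ M$, $S=S'\circ M$ and $R\vee S=J\circ M$. By (\ref{mod}), $\ord J=\ord R'+\ord S'$. The case just treated, applied to $J$ at the point $M(a,\ldots,a)$, shows that $\chi_{R'}$ and $\chi_{S'}$ are coprime; this is trivial if one of them has degree zero. Comparing degrees gives $\chi_J=\chi_{R'}\chi_{S'}$, and multiplying by $\chi_M$ gives both formulas. Finally, if $\chi_R=\chi_S$ then $M$, $R$ and $S$ have the same order, so $R=M=S$.
\end{proof}

\section{Reduction of order}

We now apply Theorem \ref{main} to count, compare and compute SC factorizations.

\subsection{The number of reductions and complete factorizations}

\begin{corollary}
Eq.(\ref{dek}) has at most $\binom{k+1}{m}$ form symmetries of type $(m,k+1-m)$. Equality holds for a linear equation with constant coefficients and $k+1$ distinct nonzero eigenvalues in $\K$.
\end{corollary}

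\begin{proof}
The polynomial $\chi$ has at most that many monic divisors of degree $k+1-m$. In the linear case each divisor is the characteristic polynomial of a linear right factor.
\end{proof}

\begin{definition}
A \textbf{complete SC factorization} of Eq.(\ref{dek}) is a triangular system, obtained by repeatedly factoring the factor and cofactor equations over $(\K,+)$, in which no equation has a form symmetry.
\end{definition}

The term $t_{n+1}$ in (\ref{cofac}) is additive, so it does not affect the form symmetries of that equation. Hence complete factorizations correspond to maximal chains in $\cL$. The equations of the system correspond to the steps $R<R'$ of the chain, and their characteristic polynomials are the quotients $\chi_{R'}/\chi_R$.

\begin{corollary}\label{JH}
Any two complete SC factorizations of Eq.(\ref{dek}) have the same number of equations and, up to a permutation, the same orders and characteristic polynomials. One is obtained from the other by finitely many exchanges, each of which replaces two adjacent equations by two others with the same composition.
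\end{corollary}

\begin{proof}
We use induction on $N$ to compare two maximal chains. If their first steps agree, apply the induction hypothesis to the factor equation. Otherwise the first steps are distinct minimal form symmetries $R$ and $S$. By distributivity $R\vee S$ covers both, and $\chi_{R\vee S}=\chi_R\chi_S$. Choose a maximal chain above $R\vee S$. Continuing it downward through $R$, or through $S$, gives two maximal chains. They differ by one exchange and have the same quotients. Each shares its first step with one of the given chains.
\end{proof}

In particular, if Eq.(\ref{dek}) factors into first order equations, then every sequence of reductions can be continued to such a factorization.

\subsection{A criterion for all reduction types}

Assume that $\chi(0)\neq0$, and let $\psi=z^r+\psi_1z^{r-1}+\cdots+\psi_r\in\K[z]$ divide $\chi$, where $0<r<N$. Put $m=N-r$ and $p=-f_0$. Let $v_N,\ldots,v_{N+r-1}$ be the standard basis of $\K^r$. With $u_j=a$ for all $j>r$, define vector functions of $u_1,\ldots,u_r$ by
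\begin{align}
v_j&=-\sum_{i=1}^r\psi_i\,v_{j+i},&&j=N-1,\ldots,r,\label{v1}\\
v_j&=-\sum_{i=1}^N(\sigma^jp_i)\,v_{j+i},&&j=r-1,\ldots,0.\label{v2}
\end{align}

\begin{theorem}\label{crit}
The linear system $v_0+\alpha_1v_1+\cdots+\alpha_rv_r=0$ has a unique meromorphic solution. Define $\alpha$ and $\omega_i$ from it by (\ref{omega}). Then Eq.(\ref{dek}) has a form symmetry with characteristic polynomial $\psi$ if and only if
\begin{equation}
d\alpha=0\quad\text{and}\quad(df_n+\alpha)\wedge\omega_1\wedge\cdots\wedge\omega_m=0\ \text{ for all }n, \label{test}
\end{equation}
where $f_n=f_n(u_1,\ldots,u_N)$. In this case the form symmetry is given by $dh=\alpha$. Every form symmetry arises in this way from exactly one $\psi$.
\end{theorem}

\begin{proof}
Since $\psi$ divides $\chi$, at the point $(a,\ldots,a)$ the recursion (\ref{v1}) continues to hold down to $j=0$. As $\psi_r\neq0$, the vectors $v_1,\ldots,v_r$ are independent there, and $\alpha_i(a,\ldots,a)=\psi_i$. Now Lemma \ref{gauss} shows that (\ref{test}) is sufficient.

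Conversely, let $P^{(0)}=Q\circ R$ with $R=u_0+h$ and $\chi_R=\psi$. Put
\[
w_j=v_j+\sum_{i=1}^r(\sigma^jh_i)\,v_{j+i}.
\]
By (\ref{v1}), $w_j=0$ for $r\leq j<N$. By the chain rule, (\ref{v2}) reads
\[
w_j+\sum_{i=1}^mq_i(R_{j+1},\ldots,R_{j+m})\,w_{j+i}=0.
\]
So $w_{r-1}=\cdots=w_0=0$. Thus $\alpha=dh$, and (\ref{test}) follows from (\ref{comp}) applied to each $P^{(n)}$.
\end{proof}

There are at most $2^{k+1}-2$ candidates to test, and each is computed from $f_0$ by differentiation and linear algebra. The same construction gives regularity, with no assumption on $\chi(0)$.

\begin{corollary}\label{reg}
Every form symmetry $h$ of class $C^1$ is analytic. If $f_0$ is a polynomial, then so is $h$.
\end{corollary}

\begin{proof}
The coordinates introduced after (\ref{comp}) show that $q$ is $C^1$. Choose a sequence $u^*$ at which $\sigma^jp_N\neq0$ for $|j|\leq N$. By (\ref{comp}), $(\sigma^jh_r)(u^*)\neq0$ for $1\leq j<N$. Define the $v_j$ as above, but with $u_j=u_j^*$ for $j>r$ and with the constant $(\sigma^jh_i)(u^*)$ in place of $\psi_i$ in (\ref{v1}). They are analytic, and are polynomial if $p$ is.

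As before, $w_j=0$ for $0\leq j<N$. In particular $v_1,\ldots,v_r$ are independent at $u^*$. So $dh$ agrees with a meromorphic form $\alpha$ on a dense open set. This form satisfies the hypotheses of Lemma \ref{gauss}, so it is analytic. If $p$ is a polynomial then $\alpha$ is rational, and Lemma \ref{gauss} with $\K=\C$ shows that it is polynomial.
\end{proof}

\begin{example}
The equation $x_{n+1}=x_{n-1}e^{b-x_n-x_{n-1}}$ on $(0,\infty)$ is studied in \cite{S1}. In logarithmic variables $p=e^{u_1}+e^{u_2}-u_2-b$, and $\chi=(z+1)^2$ at $a=\ln2$. The only candidate is $\psi=z+1$. It gives $v_1=-1$ and $v_0=e^{u_1}-1$, so $\alpha=(e^{u_1}-1)\,du_1$ and $dp-\alpha=\omega_1$. We recover the substitution $t_n=x_ne^{x_{n-1}}/x_{n-1}$ of \cite{S1}, and it is the only one up to a constant factor.

For $x_{n+1}=x_n^2-x_{n-1}$ we have $\chi=(z-1)^2$ at $a=1$. The only candidate is $\alpha=(1-2u_1)\,du_1$. Since $dp-\alpha=du_2-du_1$ is not a multiple of $\omega_1$, this equation has no SC factorization over $(\mathbb{R},+)$ or $(\C,+)$.
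\end{example}

\subsection{Exchanges in polynomial equations}

For polynomial equations, Corollary \ref{reg} shows that all the operators in a factorization are polynomial. The next result describes every exchange that occurs for them in Corollary \ref{JH}.

\begin{theorem}\label{ritt2}
Let $P=Q\circ S=Q'\circ R$ be polynomial, where $R,S\in\cL(P)$ have positive orders $r,s$, with $r+s=N$ and $R\wedge S=u_0$. Label them so that $\deg R\leq\deg S$. Then $R$ is a linear operator $L$, and
\[
S=A+\Phi\circ L,\qquad Q=L+c,\qquad Q'=A+L\circ\Phi+c.
\]
Here $A$ is the linear part of $S$, $c$ is a constant, and $\Phi$ is a polynomial in $u_1,\ldots,u_{s-r}$, which is zero if $s\leq r$. Thus every exchange is an instance of the identity
\[
L\circ(A+\Phi\circ L)=(A+L\circ\Phi)\circ L.
\]
\end{theorem}

\begin{proof}
\textit{$Q$ is affine.} Each successive shift of the top homogeneous part of an operator involves a new variable, so these shifts have independent differentials. Hence $\deg P=\deg Q\cdot\deg S$. Also, for $\nu\geq1$, the largest degree of a coefficient of $dP_0\wedge\cdots\wedge dP_{\nu-1}$ is exactly $\nu(\deg P-1)$.

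Up to sign, these coefficients are the Pl\"ucker coordinates of the common kernel $V_P$ of $dP_0,\ldots,dP_{\nu-1}$ among the vector fields in $u_0,\ldots,u_{\nu+N-1}$. One of them equals $1$. In the same variables, let $V_R$ be the kernel of $dR_0,\ldots,dR_{\nu+s-1}$ and $V_S$ the kernel of $dS_0,\ldots,dS_{\nu+r-1}$. Both lie in $V_P$, and $V_P=V_R\oplus V_S$ because $D_R\cap D_S=0$. So the exterior product of their Pl\"ucker vectors is a nonzero multiple of that of $V_P$. The multiplier is a polynomial, as the coordinate $1$ shows. Therefore
\[
\nu(\deg P-1)\leq(\nu+s)(\deg R-1)+(\nu+r)(\deg S-1).
\]
Letting $\nu\to\infty$ gives $\deg Q\cdot\deg S\leq2\deg S-1$, so $\deg Q=1$.

\textit{$R$ is linear.} Let $Z$ be the $\K$-space of those $\zeta\in D_R$ for which $\zeta(S_1),\ldots,\zeta(S_r)$ are constant. It has dimension $r$ and spans $D_R$. Since $F_Q$ is an invertible affine map, $\theta Z=Z$. For $\zeta\in Z$ the field $[\partial_1,\zeta]$ lies in $D_R\cap D_S=0$. So the space $W_j=\{\zeta(u_j):\zeta\in Z\}$ consists of functions of $u_2,\ldots,u_N$, on which $\theta$ acts as $\sigma^{-1}$. From $\theta(\zeta(u_{j+1}))=(\theta\zeta)(u_j)$ we get $W_{j+1}=\sigma W_j$. Then $W_N=\sigma^{N-1}W_1$ forces every $W_j$ to consist of constants. Thus $D_R$ is spanned by constant fields, and $R=L$ is linear. By Theorem \ref{main}, $\chi_Q=\chi_P/\chi_S=\chi_L$, so $Q=L+c$.

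\textit{The form of $S$.} Let $v\in\K^{\mathbb{Z}}$ satisfy $L_j(v)=0$ for all $j$. Since $L\circ S+c=Q'\circ L$, the sequence of functions $\phi_j=dS_j(v)$ satisfies the same linear recurrence as $v$. For each $i$, so does the finitely supported sequence $j\mapsto\partial_i\phi_j$, which is therefore zero. Hence $dS(v)$ is the constant $A(v)$, and the polynomial $S-A$ in $u_1,\ldots,u_s$ is invariant under translation by every such $v$. So it has the form $\Phi(L_1,\ldots,L_{s-r})$. Finally, linear operators commute, so $L\circ S=(A+L\circ\Phi)\circ L$. This gives $Q'$.
\end{proof}

The restriction to polynomials in Theorem \ref{ritt2} is essential.

\begin{example}
On the multiplicative group $(0,\infty)$ consider
\[
x_{n+1}=(e^{x_n}-1)\exp\Big(\frac{x_n}{e^{x_{n-1}}-1}\Big).
\]
The substitution $t_n=x_n/(e^{x_{n-1}}-1)$ gives $t_{n+1}=e^{t_n}$. The substitution $s_n=x_n/(1-e^{-x_{n-1}})$ satisfies both $s_n=t_n+x_n$ and $s_{n+1}=t_{n+1}e^{x_n}$, so it gives $s_{n+1}=e^{s_n}$. These are two different SC factorizations, and none of their four equations is affine in logarithmic variables. By Theorem \ref{main} there are no others.
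\end{example}

\section{Concluding remarks}

The results above concern form symmetries in the sense of \cite{S1}, that is, independent of time, for a fixed group operation in dimension one. Finiteness fails in dimension two. On $\mathbb{R}^2$ the equation $x_{n+1}=x_{n-1}$ reduces to $t_{n+1}=Bt_n$ under $t_n=x_n+Bx_{n-1}$ for every matrix $B$ with $B^2=I$. It also fails for time-dependent form symmetries, of which a linear equation can have a continuum \cite{S2}.

We have not classified the exchanges of non-polynomial equations, and the last example shows that such a list must contain new entries. Nor have we compared factorizations in which the group operation changes from one step to the next.

\end{document}
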